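\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Grand Unification at About 4 TeV with Eleven Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unification near 4 TeV requires the ratios
$\alpha_3^{-1}:\alpha_2^{-1}:\alpha_Y^{-1}=2:5:15$. The $SU(3)^{12}$
orbifold models proposed for this purpose do not give these ratios when
the quarks have their observed hypercharges. We prove that an $SU(3)^p$
quiver which gives them has $p\ge 11$, and construct a
non-supersymmetric $Z_{11}$ quiver which attains the bound. It has three
families, and it admits baryon-conserving Yukawa couplings which give a
tree-level mass to every other fermion with standard model charges. The
same mechanism yields a $Z_{13}$ model which unifies at $5.4\times10^3$
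TeV. With two-loop running and degenerate heavy states, that model gives
$\alpha_3(M_Z)=0.1175$.
\end{abstract}

\section{Quiver Gauge Theory}

Orbifolds of the AdS/CFT duality \cite{Mal,KS} supply chiral gauge
theories whose field content follows from a few integers. Let $Z_p$ act
faithfully on the ${\bf 4}$ of $SU(4)$ with charges $A_1,\dots,A_4$ which
sum to zero mod $p$. We take the gauge group $SU(3)^p$, with one factor
for each node $i\in Z_p$. Every \emph{arrow} $i\to j=i+A_\mu$ carries a
left-handed fermion $\psi_{ij}$ in $(3_i,\bar 3_j)$. Every \emph{link}
from $i$ to $j=i+a_r$, where $a_r=(A_1+A_2,\,A_2+A_3,\,A_3+A_1)$, carries
a complex scalar $\Phi_{ij}$ in $(3_i,\bar 3_j)$. We write
$\Phi_{ji}=\Phi_{ij}^\dagger$. No supersymmetry remains if all $A_\mu$
are nonzero.

Frampton \cite{F} noticed that the standard model (SM) couplings reach
$\sin^2\theta=1/4$ and $\alpha_3/\alpha_2=5/2$ at nearly the same scale,
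about 4 TeV. Together these relations read
\begin{equation}
\alpha_3^{-1}:\alpha_2^{-1}:\alpha_Y^{-1}=2:5:15 .
\label{ratios}
\end{equation}
He proposed to derive them from a three-family $Z_{12}$ quiver, broken to
the trinification group $SU(3)_C\times SU(3)_W\times SU(3)_H$ \cite{Tri}
with 2, 5 and 5 nodes in the three factors. The one-loop predictions were
studied in \cite{FRT}. Two supersymmetric versions were given in
\cite{FK}, where it was left open whether all the vector-like fermions
become heavy. The chiral abelian orbifolds with $p\le12$ were listed in
\cite{KP}. The most recent study known to us \cite{CFT} regards the
$Z_{12}$ model as essentially the only one which unifies at 4 TeV.

We allow arbitrary scalar vacuum expectation values (VEVs), whether or
not they pass through trinification. Call a set of VEVs \emph{standard}
if the unbroken gauge algebra is exactly that of the SM, and the net
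chiral fermions are three families with the usual hypercharges. As in
\cite{F}, the $p$ gauge couplings are assumed to have a common value
$\alpha_U$ at the breaking scale $M$. Our results are these.

\begin{itemize}
\item[(a)] Standard VEVs which give Eq.~(\ref{ratios}) require $p\ge11$.
If color singlets have integer electric charge, $p=12$ and $p=13$ are
impossible as well. The breaking used in \cite{F,FK,CFT} gives
$\sin^2\theta(M)=3/8$.

\item[(b)] A non-supersymmetric $Z_{11}$ quiver gives
Eq.~(\ref{ratios}), with integer charges. Its VEVs are global minima of a
renormalizable potential. For generic baryon-conserving Yukawa couplings,
the only fermions with SM charges that are massless at tree level are the
three families.

\item[(c)] A non-supersymmetric $Z_{13}$ quiver has the same properties
with the ratios $9:15:37$, and its vacuum is unique up to gauge
transformations. It fits the two-loop couplings within the experimental
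error, at a scale far above collider limits.
\end{itemize}

Section 2 proves (a), Section 3 proves (b), and Section 4 treats (c)
together with the comparison to data.

\section{Gauge Couplings}

At tree level $\alpha_i^{-1}(M)=k_i\,\alpha_U^{-1}$. The level $k_i$ is
the sum over nodes of $2\tr t_i^2$, where $t_i$ is a color generator,
$T_{3L}$ or $Y$, acting on the triplet of the node. We determine the
possible levels in five steps, which apply to any abelian orbifold group.
Hypercharge embeddings have been classified in related settings, for
D-brane stacks in \cite{ADKS} and for simple groups in \cite{ANR}.

\begin{itemize}

\item[(1)] \emph{There are three kinds of node.} A generator is a set of
traceless Hermitian matrices $X_i$. It is unbroken when
\begin{equation}
X_i\Phi_{ij}=\Phi_{ij}X_j\quad\hbox{on every link.}
\label{unbroken}
\end{equation}
Let the VEVs, their adjoints and the projectors onto the nodes act on the
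sum of the $p$ triplets. This set of operators is closed under taking
adjoints, so the action is completely reducible. By Schur's lemma the
Hermitian solutions of Eq.~(\ref{unbroken}) form an algebra
$\bigoplus_a u(n_a)$. Each triplet is a sum of its defining
representations ${\bf n}_a$, which we call \emph{blocks}. Tracelessness
constrains only the $u(1)$ charges of the blocks.

For standard VEVs one block therefore has $n_a=3$, one has $n_a=2$, and
all others have $n_a=1$. The triplet of a node is ${\bf 3}$,
${\bf 2}+{\bf 1}$ or ${\bf 1}+{\bf 1}+{\bf 1}$. We call such nodes C, W
and S, so that $p=n_C+n_W+n_S$.

\item[(2)] \emph{The quarks fix $Y$ on the C and W nodes.} On a C node
$Y=0$ by tracelessness. Reversing all arrows if necessary, we take the
block ${\bf 3}$ to be the color triplet. Quark doublets can arise only as
${\bf 3}\otimes\bar{\bf 2}$, so the doublet block has $Y=-1/6$. The
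singlet on each W node then has $Y=1/3$. The antiquark $u^c$ requires
some singlet block with $Y=-2/3$.

On an S node write $3Y=\diag(q_1,q_2,q_3)$, with $q_1+q_2+q_3=0$. Give
this triple the weight $(q_1^2+q_2^2+q_3^2)/6$, and let $m$ be the total
weight of the S nodes. Then
\begin{equation}
k_3=n_C,\qquad k_2=n_W,\qquad k_Y=\frac{n_W+4m}{3}.
\label{levels}
\end{equation}

\item[(3)] \emph{The triples must determine the charges.} Let $\cal Q$ be
the set of values of $3Y$ on singlet blocks. It contains $1$ and $-2$.
Suppose a function $f$ on $\cal Q$ obeys $f(q_1)+f(q_2)+f(q_3)=0$ at
every S node. Give charge $f(q)$ to the singlet blocks, $-f(1)/2$ to the
doublet and $0$ to the triplet. This defines an unbroken $U(1)$, which
must be a multiple of $Y$. Hence the $n_S$ linear equations for $f$ have
rank $|{\cal Q}|-1$.

\item[(4)] \emph{If $n_S\le3$, then $m\le6$ or $m\in\{9,12,21\}$.} By
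step (3), $|{\cal Q}|\le4$. A triple is either $(0,0,0)$, or
$(a,a,-2a)$ with $a\ne0$ and weight $a^2$, or has three distinct entries.

Suppose no triple has distinct entries. The equations then tie only $a$
to $-2a$. By step (3) the nonzero values form a single chain
$a,-2a,4a,\dots$, every step of which occurs at some node. The chain
contains $1$ and $-2$. With two terms, $m\le3$. With three terms,
$a\in\{1,-\frac12\}$ and $m=5a^2$, $6a^2$ or $9a^2$. With four terms,
$a\in\{1,-\frac12,\frac14\}$ and $m=21a^2$.

Suppose instead that some triple has distinct entries. It cannot contain
both $a$ and $-2a$ for $a\neq0$, since its third entry would be $a$. So
it omits one value $b\in\{1,-2\}$, and $\cal Q$ consists of its entries
and $b$. The rank must now be three, so there are three different
triples. A second one with distinct entries would share two entries with
the first and coincide with it. The other two are thus among
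$(b,b,-2b)$, $(-\frac b2,-\frac b2,b)$ and $(0,0,0)$. If $(0,0,0)$ is
absent, the first triple is $(-2b,-\frac b2,\frac{5b}2)$ and
$m=3b^2=3$ or $12$. If it is present, the first triple is $(0,1,-1)$ or
$(0,2,-2)$, the remaining one is $(1,1,-2)$, and $m<3$.

\item[(5)] \emph{Integer charges imply a sum rule.} Assume that all color
singlets, elementary or composite, have integer electric charge. Then
colorless fields have integer charge, and color triplets have charge
$-1/3$ mod 1. The charges on a W node are all $1/3$ mod 1. Consider an
arrow joining an S node to a C node, or to a node whose charges are all
$1/3$ mod 1. It forces the charges on that S node to be $1/3$ mod 1 too.
The quiver is connected, so every S node has $q_r=3l_r+1$ with integers
$l_r$ and $\sum l_r=-1$. Its weight is $(3\sum l_r^2-1)/2$. Since
$\sum l_r^2$ is odd, the weight is one of $1,4,7,\dots$. Therefore
\begin{equation}
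k_3+\tfrac34\,(k_2+k_Y)=n_C+n_W+m=p+3s,\qquad s\in\{0,1,2,\dots\}.
\label{sumrule}
\end{equation}
This is analogous to Schellekens' condition on the levels of heterotic
string models \cite{Sch}.

\end{itemize}

Result (a) now follows. By Eq.~(\ref{levels}), the ratios (\ref{ratios})
mean that $(n_C,n_W,m)=\ell\,(2,5,10)$ for a positive integer $\ell$. If
$\ell\ge2$ then $p>14$. If $\ell=1$, step (4) gives $n_S\ge4$ and hence
$p\ge11$. With integer charges, Eq.~(\ref{sumrule}) then leaves only
$p=11$, $14$ and $17$.

In the $Z_{12}$ models the five H nodes lie in one diagonal $SU(3)$, so
they carry the same triple. Step (3) forces it to be $(1,1,-2)$. Thus
$m=5$, $k_Y=25/3$ and $\sin^2\theta(M)=3/8$, the familiar value for
trinification with $\alpha_W=\alpha_H$. The value $1/4$ was obtained in
\cite{F} from $\alpha_H=3\alpha_Y$. That relation places $Y$ wholly in
$SU(3)_H$, which would give the quark doublets zero hypercharge.
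Breaking through trinification would need $p=17$.

\section{4 TeV Grand Unification}

To reach $p=11$, four S nodes must have total weight 10. We use two of
weight 1, called H, and two of weight 4, called K. With
$T=\diag(1,1,-2)$, the hypercharge on the four types of node is
\begin{equation}
Y_C=0,\qquad Y_W=-\tfrac16T,\qquad Y_H=\tfrac13T,\qquad Y_K=-\tfrac23T .
\label{Y}
\end{equation}
Let $e_1,e_2,e_3$ be the unit vectors, and put $E_a=e_3e_a^\dagger$ for
$a=1,2$. In ordinary trinification the two VEVs $E_1$ and $E_2$ lock
$Y_W$ to $Y_H$ \cite{Tri}. The same pair of matrices also locks $Y_H$ to
$Y_K$. A K node therefore contributes as much to $k_Y$ as four H nodes.

The model has $p=11$ and $A_\mu=(1,2,3,5)$, so its links join nodes that
differ by $\pm3,\pm4,\pm5$. The nodes $0,1,\dots,10$ are labeled
\begin{equation}
-C-K-W-W-C-W-K-W-H-W-H-
\label{quiver11}
\end{equation}
We call a link \emph{like} if its ends have the same letter. All like
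links have the unit matrix as VEV, in units of the breaking scale. They
are $(0,4)$, $(1,6)$, $(2,5)$, $(2,7)$, $(2,9)$, $(3,7)$, $(3,9)$ and
$(5,9)$. The other nonzero VEVs are
\begin{gather}
\Phi_{5,8}=\Phi_{2,10}=\Phi_{5,10}=E_1,\qquad
\Phi_{2,8}=\Phi_{3,8}=\Phi_{3,10}=\Phi_{7,10}=E_2,\nonumber\\
\Phi_{8,1}=E_1,\qquad \Phi_{10,6}=zE_1+wE_2,
\label{vev11}
\end{gather}
where $0<|z|<1$ and $w=\sqrt{1-|z|^2}$.

\bigskip\noindent\emph{Unbroken symmetry.}
By Eq.~(\ref{unbroken}), the like links make $X_i$ a single matrix $X_C$,
$X_W$ or $X_K$ on the nodes with that letter. At $h=8$ and at $h=10$ we
have $X_WE_a=E_aX_h$ for both values of $a$. This says that
$X_We_3=\lambda e_3$ and $X_h=\lambda T$ for some $\lambda$. The last
line of Eq.~(\ref{vev11}) also spans $E_1$ and $E_2$, because $w\ne0$,
and so it gives $X_K=-2\lambda T$. What remains is $SU(3)_C$, the $SU(2)$
acting on $e_1,e_2$ at the W nodes, and the generator (\ref{Y}). The
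levels are
\begin{equation}
k_3=2,\qquad k_2=5,\qquad
k_Y=5\cdot\tfrac13+2\cdot\tfrac43+2\cdot\tfrac{16}3=15 ,
\end{equation}
as Eq.~(\ref{ratios}) requires.

\bigskip\noindent\emph{Three families.}
Count the 44 arrows from each letter (row) to each letter (column), in
the order C, W, H, K:
\begin{equation}
{\cal N}=\begin{pmatrix}0&6&0&2\\3&7&6&4\\3&3&1&1\\2&4&1&1\end{pmatrix},
\qquad
{\cal N}-{\cal N}^T=
3\begin{pmatrix}0&1&-1&0\\-1&0&1&0\\1&-1&0&0\\0&0&0&0\end{pmatrix}.
\label{count}
\end{equation}
Everything charged under K is vector-like. The net chiral fermions are
\begin{equation}
3\,[(3_C,\bar3_W)+(3_W,\bar3_H)+(3_H,\bar3_C)] .
\end{equation}
With Eq.~(\ref{Y}) these are three ordinary trinified families, whose
chiral part is three SM families. Color singlets have integer charge.

\bigskip\noindent\emph{Scalar potential.}
Consider the following gauge-covariant expressions $R$, each of degree at
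most two. Here $\adj$ denotes the adjugate matrix.
\begin{itemize}
\item[(i)] $\adj\Phi_{ij}-\Phi_{ji}$ for like links; $\adj\Phi_{ij}$ and
$\tr(\Phi_{ij}\Phi_{ji})-1$ for the other links.
\item[(ii)] $P$ and $P-P'$, where $P$ and $P'$ are products of scalars
along paths of length at most two with the same end points. The empty
path gives the unit matrix.
\item[(iii)] $\Phi_{ij}\Phi_{ji}+\Phi_{ik}\Phi_{ki}+\Phi_{il}\Phi_{li}-1$.
\end{itemize}
Let $V$ be a sum of the terms $\tr R^\dagger R$, with positive
coefficients, over those $R$ which vanish on our VEVs for all $z$. This
potential is renormalizable and non-negative, and our VEVs are global
minima. Conversely, every zero of $V$ is gauge equivalent to these VEVs
for some $|z|\le1$, as we now show.

At a zero, (i) and (ii) put the like links in $SU(3)$. These links form
two independent loops, 2-5-9 and 2-7-3-9, and the products around both
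are trivial by (ii). So all like links can be gauged to 1. The links in
Eq.~(\ref{vev11}) have rank one and unit norm, and the remaining links
vanish. Relations (ii) give
\[
\Phi_{2,10}=\Phi_{5,10},\quad \Phi_{3,10}=\Phi_{7,10},\quad
\Phi_{2,8}=\Phi_{3,8},\quad
\Phi_{i,8}\Phi_{8,i}=\Phi_{i,10}\Phi_{10,i}\ \ (i=2,3,5).
\]
The seven W--H links therefore have a common range, which we rotate to
$e_3$. By (iii), the links from node 8 to nodes 5, 3, 1 define an
orthonormal frame at node 8. So do the links from node 10 to nodes
5, 3, 6. Gauge rotations at 8 and 10 bring the W--H links to the form
(\ref{vev11}), and leave $\Phi_{8,1}=e_3v^\dagger$ and
$\Phi_{10,6}=e_3v'^\dagger$ with unit vectors $v,v'$. Under $SU(3)_K$
the only invariant of this pair is $z=v'^\dagger v$. Thus $z$ is the only
flat direction at tree level, and it is an SM singlet.

\bigskip\noindent\emph{Fermion masses.}
Whenever the fields involved exist, gauge invariance allows the Yukawa
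couplings
\begin{equation}
[i,j,k]=\tr(\psi_{ij}\psi_{jk}\Phi_{ki}),\qquad
\{i,j\}=\epsilon_{abc}\epsilon_{def}\,
(\psi_{ij})_{ad}(\psi_{ij})_{be}(\Phi_{ij})_{cf}.
\end{equation}
We omit $\{i,j\}$ when exactly one of $i,j$ is a C node. A common phase
on the C triplets then preserves the Yukawa couplings, $V$ and the VEVs.
This symmetry is baryon number, so the proton is stable to all orders of
perturbation theory.

The VEVs turn these couplings into masses as follows.
\begin{itemize}
\item On a unit link, $[i,j,k]$ makes both arrows entirely massive, and
$\{i,j\}=(\tr\psi_{ij})^2-\tr\psi_{ij}^2$ makes its one arrow entirely
massive.
\item If $\Phi_{ki}=E_a$, then $[i,j,k]$ pairs row $a$ of $\psi_{ij}$
with column 3 of $\psi_{jk}$. If $\Phi_{ki}=E_a^\dagger$, it pairs row 3
with column $a$.
\item On a W$\to$H arrow with $\Phi_{ij}=E_a$, $\{i,j\}$ pairs the
$Y=\frac12$ doublet with one of the two $Y=-\frac12$ doublets.
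\end{itemize}
The mass matrix splits according to SM representation. Each part has
maximal rank if a certain minor, a polynomial in the Yukawa couplings, is
nonzero. It is therefore enough to find one choice of couplings for each
part separately. Generic couplings then serve for all parts at once.

\emph{Fermions with color or weak isospin.} The couplings
\begin{gather*}
[0,1,4],\ [0,2,4],\ [0,3,4],\ [4,6,0],\ [4,9,0],\ [2,3,5],\ [2,5,7],\
[2,7,9],\\
[3,6,7],\ [5,6,9],\ [7,1,2],\ [9,1,3],\ [3,8,9],\ [7,8,2],\ [9,10,2],\
\{9,3\}
\end{gather*}
lie on unit links and use 31 arrows once each. Of the other 13 arrows,
$1\to6$, $6\to8$, $8\to10$ and $10\to1$ have neither color nor isospin.
The last nine form three trinified families:
\[
0\to5,\ 4\to5,\ 4\to7;\qquad 5\to8,\ 5\to10,\ 7\to10;\qquad
8\to0,\ 10\to0,\ 10\to4 .
\]
Their three vector-like quarks get mass from $[8,0,5]$, $[10,4,5]$ and
$[10,4,7]$. Their three vector-like lepton doublets get mass from
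$\{5,8\}$, $\{5,10\}$ and $\{7,10\}$. Only three copies of
$Q,u^c,d^c,L$ stay massless.

\emph{Singlets with $Y=\pm1$.} The couplings
\begin{gather*}
[10,1,2],\ [10,1,3],\ [3,6,8],\ [5,6,8],\ [3,8,10],\ [5,8,10],\\
[6,7,1],\ [7,8,2],\ [7,10,2]
\end{gather*}
pair distinct components one to one. They leave three states with $Y=+1$,
namely $(\psi_{5,10})_{33}$, $(\psi_{8,10})_{13}$ and
$(\psi_{8,10})_{23}$. They also leave the eight states
$\xi_b=(\psi_{6,9})_{b3}$, $\xi'_b=(\psi_{9,1})_{3b}$,
$\chi=(\psi_{8,9})_{33}$ and $\chi'=(\psi_{9,10})_{33}$. For these eight,
$[6,9,1]+[8,9,1]+[6,9,10]$ gives the mass term
\begin{equation}
\sum_b \xi_b\xi'_b+\chi\,\xi'_1+(z\xi_1+w\xi_2)\,\chi' ,
\label{block}
\end{equation}
whose determinant is $-z\ne0$. Only three $e^c$ stay massless.

\emph{Singlets with $Y=\pm2$.} These are $\xi_b=(\psi_{1,6})_{3b}$ and
$\xi'_b=(\psi_{1,6})_{b3}$ for $b=1,2$, together with
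$\chi=(\psi_{6,8})_{33}$ and $\chi'=(\psi_{10,1})_{33}$. The combination
$-\frac12\{1,6\}+[1,6,8]+[10,1,6]$ gives Eq.~(\ref{block}) with $z$
replaced by $\bar z$, so all are massive. No other charged singlets
occur, and result (b) is proved.

\bigskip

The couplings $\{i,j\}$ are special to $SU(3)$ and are not inherited from
the parent $N=4$ theory. No $SU(3)^p$ orbifold can make all its exotic
fermions massive with the couplings $[i,j,k]$ alone. To see this, we use
a count familiar from brane models \cite{IMR}. The $[i,j,k]$ and the VEVs
conserve the phase of the doublet block. Each W node has four arrows in
and four out, so the fermion doublets have zero total charge under this
phase. The quark doublets contribute $-9$, so the colorless doublets
contribute $+9$. At least nine of them would stay massless, where the SM
has three.

\section{Predictivity}

We first give the second model, and then compare both with experiment.

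Take $p=13$ and $A_\mu=(1,4,10,11)$, so that links join nodes differing
by $\pm1,\pm2,\pm5$. Label the nodes $0,1,\dots,12$ by
\begin{equation}
-K-W-W-H-C-H-C-W-H-C-W-H-W-
\label{quiver13}
\end{equation}
The like links are $(4,6)$, $(4,9)$, $(3,5)$, $(3,8)$, $(3,11)$, and the
six links from $\{2,12\}$ to $\{1,7,10\}$. They have unit VEVs. The other
nonzero VEVs are
\begin{gather}
\Phi_{1,3}=\Phi_{2,3}=\Phi_{7,5}=\Phi_{7,8}=\Phi_{10,11}=\Phi_{12,11}=E_1,
\qquad \Phi_{10,5}=\Phi_{10,8}=E_2,\nonumber\\
\Phi_{5,0}=E_1,\qquad\Phi_{8,0}=E_2 .
\label{vev13}
\end{gather}
The like links connect all nodes of each letter, and both $E_a$ occur
between W and H and between H and K. The unbroken symmetry is therefore
again that of the SM, with hypercharge (\ref{Y}). The levels and arrow
counts are
\begin{equation}
(k_3,k_2,k_Y)=\left(3,5,\tfrac{37}3\right),\qquad
{\cal N}=\begin{pmatrix}2&6&3&1\\3&6&9&2\\6&6&3&1\\1&2&1&0\end{pmatrix}.
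\end{equation}
Thus $\sin^2\theta(M)=15/52$ and $\alpha_3/\alpha_2=5/3$. The matrix
${\cal N}-{\cal N}^T$ is that of Eq.~(\ref{count}), so there are three
families. Here $m=8$, so steps (4) and (5) show that $p=13$ is the least
value which gives these ratios with integer charges.

Define $V$ from these VEVs by the rule of Section 3. The loops of like
links are generated by squares, so at a zero of $V$ these links can be
gauged to 1. Relations (ii) equate the six W--H links with VEV $E_1$,
equate the two with VEV $E_2$, and give them all a common range.
Relations (iii) fix the frames at nodes 5 and 8, through their links to
7, 10 and 0. Finally, $\Phi_{5,0}\Phi_{0,8}=0$ is one of the relations
(ii), and it fixes the inner product which was free before. The global
minimum is a single gauge orbit.

For the masses, take the 21 couplings on unit links
\begin{gather*}
[9,6,4],\ [9,0,4],\ [3,0,11],\ [2,0,1],\ [12,0,10],\ [1,2,12],\
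[10,1,12],\\
[12,10,7],\ [8,5,3],\ [4,2,6],\ [6,7,4],\ [12,9,7],\ [4,5,9],\ [4,8,9],\\
[8,6,3],\ [1,11,2],\ [11,12,3],\ [3,1,5],\ [5,2,3],\ [10,8,12],\
[3,7,11].
\end{gather*}
They remove 42 of the 52 arrows. They leave $11\to8$, which has neither
color nor isospin, and three trinified families:
\[
4\to1,\ 6\to10,\ 9\to10;\qquad 7\to5,\ 7\to8,\ 10\to11;\qquad
3\to4,\ 5\to6,\ 11\to9 .
\]
The vector-like quarks get mass from $[3,4,1]$, $[5,6,10]$ and
$[11,9,10]$. The vector-like doublets get mass from $\{7,5\}$, $\{7,8\}$
and $\{10,11\}$. For the charged singlets, use the same 21 couplings with
$[3,7,11]$ replaced by $[3,7,8]$, and add $[7,11,8]$ and $[10,11,8]$.
Only $(\psi_{7,5})_{33}$, $(\psi_{11,8})_{13}$ and $(\psi_{11,8})_{23}$
stay massless, and these are the three $e^c$.

\bigskip\noindent\emph{Two-loop running.}
We assume, as in \cite{F}, that the theory below $M$ is the SM with one
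Higgs doublet. The $\overline{\rm MS}$ couplings at 200 GeV are
$g_3=1.152514$, $g=0.646832$ and $g'=0.358852$, for
$\alpha_3(M_Z)=0.1179$ \cite{AM}. With $y=\ln(M/200\,{\rm GeV})$, the
one-loop inverse couplings are
\begin{equation}
r_3=9.4606+1.11408y,\quad r_2=30.0349+0.50399y,\quad
r_Y=97.5844-1.08756y .
\end{equation}
One iteration of the two-loop equations \cite{MV} gives, in the order
$(3,2,Y)$,
\begin{equation}
\alpha_i^{-1}=r_i-\frac1{8\pi^2}\sum_jB_{ij}\int_0^y\frac{dy'}{r_j(y')},
\qquad
B=\begin{pmatrix}-82/3&9/2&11/6\\ 11&35/6&3/2\\ 115/9&9/2&199/18\end{pmatrix}.
\label{twoloop}
\end{equation}
The top Yukawa term is included in the first column, using
$y_t^2/4\pi\simeq\frac23\alpha_3$. This holds to about 6\% over the range
needed, which affects $\alpha_i^{-1}$ by less than $0.002$.

If the heavy states have a common mass $M$, one-loop matching \cite{WH}
requires the quantities
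\begin{equation}
x_i=\alpha_i^{-1}(M)-\frac{c_i}{12\pi},\qquad (c_3,c_2,c_Y)=(3,2,0),
\end{equation}
to be proportional to the $k_i$. We fix $M$ from $x_2/k_2=x_Y/k_Y$. The
condition on $x_3$ then predicts $\alpha_3(M_Z)$, since raising
$\alpha_3(M_Z)$ by $0.001$ lowers $x_3$ by $0.07$ \cite{AM}. The results
are:
\begin{center}
\begin{tabular}{ccccccc}
\hline
 & $y$ & $M$ (TeV) & $x_3/k_3$ & $x_2/k_2$ & $x_Y/k_Y$ &
 predicted $\alpha_3(M_Z)$\\ \hline
$Z_{11}$ & 2.970 & 3.9 & 6.388 & 6.287 & 6.287 & 0.1208\\
$Z_{13}$ & 10.206 & $5.4\times10^3$ & 6.992 & 7.000 & 7.000 & 0.1175\\
\hline
\end{tabular}
\end{center}
The measured value is $0.1180\pm0.0009$ \cite{PDG}. The three couplings
meet to 1.6\% in the $Z_{11}$ model and to 0.12\% in the $Z_{13}$ model.
This completes result (c).

Modest mass splittings can remove the mismatch for $Z_{11}$. A multiplet
of mass $M'$ and one-loop coefficients $b_i$ adds
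$-(b_i/2\pi)\ln(M'/M)$ to the predicted $x_i$. The ten scalar links
which join a C node to another letter have $(b_3,b_2,b_Y)=(5,5/2,49/6)$
in total. Placing them at $M'\simeq0.74M$ gives agreement.

We can also survey all quivers with $p\le13$ and integer charges, for
degenerate heavy states between 1 TeV and $10^4$ TeV. In this range
Eq.~(\ref{twoloop}) gives $1.62<x_2/x_3<2.75$, and
$(3x_Y-x_2)/4=2.843\,x_2-2.074\,x_3$ to within $0.04$. By
Eq.~(\ref{levels}), unification then needs
$m\simeq2.843\,n_W-2.074\,n_C$, and by step (5) $m$ must be an integer.
There are nine candidates with $n_C+n_W\le12$:
\begin{center}\small
\begin{tabular}{cccccccccc}
\hline
$(n_C,n_W)$ &(1,2)&(2,4)&(2,5)&(3,5)&(3,6)&(3,7)&(3,8)&(4,7)&(4,8)\\
$m$ &3.61&7.22&10.07&7.99&10.84&13.68&16.52&11.61&14.45\\ \hline
\end{tabular}
\end{center}
The error on $m$ from $\alpha_3(M_Z)$ is below $0.04$ in every case, and
is $0.02$ for $(2,5)$ and $(3,5)$. Our two models realize the two best
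fits, and only the levels of the $Z_{13}$ model lie within two standard
deviations. With nine candidates, and with threshold effects unknown,
this agreement is a consistency check and should not be read as evidence
for the model.

\section{Discussion}

The relations $\sin^2\theta=1/4$ and $\alpha_3/\alpha_2=5/2$ can be
derived from a three-family orbifold quiver, and the smallest group of
the form $SU(3)^p$ which does so is $SU(3)^{11}$. The new ingredient is
the K node. It brings vector-like quarks of charge $-4/3$ and doubly
charged leptons at the unification scale.

Several questions remain open. We have taken the field content from the
orbifold, but our potential and Yukawa couplings do not respect the $Z_p$
symmetry. Equality of the gauge couplings at $M$ is thus a boundary
condition. We neither use nor establish conformality above $M$, against
which there is perturbative evidence at large $N$ \cite{DKR}. We have not
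treated the tuning of the light Higgs doublet, the quark and lepton mass
matrices, or the masses of SM-singlet fermions. In the $Z_{11}$ model,
loops will lift the flat direction $z$, and we have not shown that they
select $0<|z|<1$.

The 4 TeV scale is also now under direct test. Dijet searches exclude a
narrow color-octet vector with QCD-strength couplings below 6.6 TeV
\cite{CMS}. A viable $Z_{11}$ spectrum will probably have to be far from
degenerate, and we do not claim to have found one. The $Z_{13}$ model has
a unique vacuum and lies well beyond such limits, at the price of a
larger hierarchy between $M$ and the weak scale.

\end{document}
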